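\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm,mathrsfs,enumitem,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{define}[theorem]{Definition}
\newtheorem{convention}[theorem]{Convention}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\D}{\mathscr{D}}
\newcommand{\OO}{\mathscr{O}}
\DeclareMathOperator{\ord}{ord}

\title[Bernstein--Sato polynomials that are not regular]{Bernstein--Sato polynomials with no regular functional equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In a functional equation $b(s)f^{s}=P(s)f^{s+1}$ the total order of $P(s)$ is at least the degree of $b(s)$, and the equation is called regular when the two agree. We consider whether the Bernstein--Sato polynomial $b_f(s)$ always occurs in a regular equation. We show that the answer is no in every dimension $n\geq 2$.

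First, it fails for the plane curve $x^9+y^9+x^5y^6+x^7y^5$. Second, for $n\geq 3$ there are isolated singularities all of whose regular equations have degree at least $(n-1-\varepsilon)\deg b_f$. Finally, in three variables the order of the operator is not bounded by any function of $b_f(s)$: we give a sequence of polynomials with the same Bernstein--Sato polynomial, of degree seven, for which the least possible order tends to infinity.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $\OO=\C\{x_1,\dots,x_n\}$, let $\D$ be the ring of differential operators with coefficients in $\OO$, and let $f\in\OO$ be nonzero with $f(0)=0$. A \emph{functional equation} for $f$ is an identity
\begin{equation}\label{eqn-functional}
b(s)f^{s}=P(s)f^{s+1},\qquad b(s)\in\C[s]\text{ monic},\quad P(s)\in\D[s].
\end{equation}
Its \emph{degree} is $\deg b$. The \emph{Bernstein--Sato polynomial} $b_f(s)$ is the polynomial of least degree occurring in \eqref{eqn-functional}, and it divides all the others. An operator realizing $b_f(s)$ is a \emph{Bernstein operator}. Everything is local at the origin unless we say otherwise. Our aim is to compare the size of a Bernstein operator with the size of $b_f(s)$.

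Give $\D[s]$ the \emph{total order}, in which $s$ and each $\partial_i$ have order one. The total order of $P(s)$ in \eqref{eqn-functional} is at least $\deg b$ (Lemma \ref{lem-symbol}). The equation is \emph{regular} if equality holds, and we call $b_f(s)$ \emph{regular} if it occurs in a regular equation; compare Narv\'aez Macarro \cite{Narvaez}. The problem we address is:
\begin{center}
\emph{Is the Bernstein--Sato polynomial always regular?}
\end{center}

The classical equations are regular: those of monomials, of nondegenerate quadrics, and of the determinant (Cayley's identity). The answer is also yes when the Jacobian ideal is of linear type, for instance for quasi-homogeneous isolated singularities (Remark \ref{rmk-linear-type}). Moreover, the theory of regular holonomic modules of Kashiwara and Kawai \cite{KashiwaraKawai} supplies a regular equation for \emph{some} multiple of $b_f(s)$. On the other hand, it has been known since Yano \cite{Yano} that relations among $f$ and its partial derivatives need not lift to operators killing $f^s$, so the argument for linear type does not extend. We know of no earlier answer to the problem.

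We answer it negatively, and measure the failure. Write $\rho(f)$ for the least degree of a regular functional equation for $f$. Then $\rho(f)\geq\deg b_f$, with equality exactly when $b_f(s)$ is regular. In one variable $f$ is a power of a coordinate and equality holds. It fails already in two.

\begin{theorem}\label{thm-curves}
For $f=x^9+y^9+x^5y^6+x^7y^5$ we have
\[
\deg b_f\leq 13\qquad\text{and}\qquad\rho(f)\geq 14 .
\]
In particular $b_f(s)$ is not regular. Moreover, for every $p\geq 3$ there is a reduced plane curve germ $f$ with
\[
\deg b_f\leq 4p^2+3p+4\qquad\text{and}\qquad \rho(f)\geq 5p^2+4 .
\]
\end{theorem}

In more variables even the ratio is unbounded.

\begin{theorem}\label{thm-isolated}
Let $n\geq 3$ and $\varepsilon>0$. There is a polynomial $f$ in $n$ variables, with an isolated singularity at the origin, such that
\[
\rho(f)\geq (n-1-\varepsilon)\deg b_f .
\]
\end{theorem}

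These two theorems say that insisting on a regular equation costs many extra roots. The next says that insisting on the Bernstein--Sato polynomial can cost an arbitrarily large order.

\begin{theorem}\label{thm-fixed}
For $N\geq 1$ let $f_N=x^5+y^5+z^Nx^3y^3$. Then
\begin{equation}\label{eqn-fixed-b}
b_{f_N}(s)=(s+1)\prod_{i=2}^{7}\Big(s+\frac{i}{5}\Big)
\end{equation}
for all $N$, while every Bernstein operator of $f_N$ has order at least $N$.
\end{theorem}

\noindent Here order means the usual order in $\partial_x,\partial_y,\partial_z$, so the bound holds for the total order too. As a consequence, for polynomials of degree seven whose Bernstein--Sato polynomial has degree seven, the least order can grow exponentially with the number of variables (Corollary \ref{cor-exponential}).

All the examples are deformations of Fermat polynomials by terms of higher degree. It is classical that such terms shift roots of the Bernstein--Sato polynomial; see Yano \cite{Yano}, Cassou-Nogu\`es \cite{CassouNogues}, Brian\c{c}on--Granger--Maisonobe--Miniconi \cite{BGMM} and M. Saito \cite{SaitoSemi}. As in that literature we detect shifts through Malgrange's theorem \cite{Malgrange}. Our contribution is the choice of deformation. We give the added monomials different degrees, so that the Gauss--Manin connection separates them and each shifts roots independently. This makes $\deg b_f$ small. The Jacobian ideal does not separate them, and this keeps $\rho(f)$ large.

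The paper is organized as follows. Section 2 bounds $\rho(f)$ from below using the Jacobian ideal. Section 3 bounds $\deg b_f$ from above using the Brieskorn lattice. Sections 4, 5 and 6 prove Theorems \ref{thm-curves}, \ref{thm-isolated} and \ref{thm-fixed} respectively.

\section{Regular Equations and the Jacobian Ideal}

In this short section we recall the standard computation of the leading term of a functional equation. The \emph{Jacobian ideal} of $f$ is
\[
J=(f,\partial_1f,\dots,\partial_nf)\subseteq\OO .
\]

\begin{lemma}\label{lem-symbol}
Suppose that \eqref{eqn-functional} holds and that $P(s)$ has total order $m$. Then $\deg b\leq m$. If $\deg b=m$, then $f^{m-1}\in J^m$.
\end{lemma}

\begin{proof}
Write $P(s)=\sum_{i+|\alpha|\leq m}p_{i,\alpha}s^i\partial^{\alpha}$ with $p_{i,\alpha}\in\OO$. By induction on $|\alpha|$,
\[
\partial^{\alpha}f^{s+1}=\Big(s^{|\alpha|}\prod_{l}(\partial_lf)^{\alpha_l}+\text{terms of lower degree in }s\Big)f^{s+1-|\alpha|}.
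\]
Hence $P(s)f^{s+1}=c(s)f^{s+1-m}$, where $c(s)\in\OO[s]$ has degree at most $m$ and its coefficient of $s^m$ is
\begin{equation}\label{eqn-leading}
\sum_{i+|\alpha|=m}p_{i,\alpha}\,f^{i}\prod_{l}(\partial_lf)^{\alpha_l}\in J^m .
\end{equation}
Equation \eqref{eqn-functional} says that $c(s)=b(s)f^{m-1}$. Both claims follow.
\end{proof}

\begin{corollary}\label{cor-lower}
If $f^k\notin J^{k+1}$, then $\rho(f)\geq k+2$.
\end{corollary}

\begin{proof}
A regular equation of degree $m\leq k+1$ would give $f^{m-1}\in J^m$. Multiplying by $f^{k+1-m}\in J^{k+1-m}$ would give $f^k\in J^{k+1}$.
\end{proof}

\begin{remark}\label{rmk-linear-type}\emph{(Linear type)}
Suppose that $J$ is of linear type, that is, every homogeneous relation among $f,\partial_1f,\dots,\partial_nf$ is generated by linear ones. Then $b_f(s)$ is regular, by a familiar argument. If a Bernstein operator has total order $m>\deg b_f$, then \eqref{eqn-leading} vanishes, so the symbol of the operator is such a relation. A linear relation $a_0f+\sum a_i\partial_if=0$ is the symbol of $a_0(s+1)+\sum a_i\partial_i$, which kills $f^{s+1}$. Subtracting left multiples of these operators lowers the total order.
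\end{remark}

\section{Deformations of Fermat Polynomials}

Here we give a combinatorial upper bound for $\deg b_f$. We write $\N=\{0,1,2,\dots\}$, and for $a\in\N^n$ we write $|a|=\sum a_i$. Inequalities between vectors are componentwise, and $\epsilon_i$ is the $i^{\text{th}}$ unit vector.

\begin{convention}\label{conv}
In this section $n\geq 2$, $d\geq 3$, and
\[
f=f_0+g,\qquad f_0=x_1^d+\dots+x_n^d,\qquad g=\sum_{r\in R}x^{u_r}.
\]
Here $R$ is finite and $|u_r|=d+e_r$ with $e_r\geq 1$. For $\kappa\in\N^R$ put
\[
u(\kappa)=\sum_r\kappa_ru_r,\qquad e(\kappa)=\sum_r\kappa_re_r .
\]
Finally, $B=\{0,1,\dots,d-2\}^n$. Both $f_0$ and $f$ have an isolated singularity of Milnor number $\mu=(d-1)^n$.
\end{convention}

\subsection{The Brieskorn Lattice}

A holomorphic $n$-form $\omega$ determines a section $[\omega/df]$ of the flat bundle formed by the degree $n-1$ cohomology of the Milnor fibres $\{f=t\}$. These sections make up the \emph{Brieskorn lattice} $H''$, a free $\C\{t\}$-module of rank $\mu$; see \cite{AGV}. Its \emph{saturation} is $\widetilde H=\sum_{k\geq 0}(\partial_tt)^kH''$.

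\begin{theorem}[Malgrange \cite{Malgrange}]\label{thm-malgrange}
For an isolated singularity, $b_f(s)/(s+1)$ is the minimal polynomial of $-\partial_tt$ acting on $\widetilde H/t\widetilde H$.
\end{theorem}

Let $H=H^{n-1}(\{f_0=1\},\C)$, viewed as the space of multivalued flat sections for $f_0$. By homogeneity, for each $a\in\N^n$ there is a $v_a\in H$ with
\[
[x^a\,dx/df_0]=v_a\,t^{(|a|+n)/d-1}.
\]
The $x^a$ with $a\in B$ are a basis of the Milnor algebra of $f_0$, so the $v_a$ with $a\in B$ are a basis of $H$. For $j\in\mathbb{Z}$ let $H_j$ be the span of those basis vectors with $|a|\equiv j\pmod d$. This is an eigenspace of the monodromy, and $v_a\in H_{|a|}$ for every $a\in\N^n$.

Apply the rule $\partial_t[df_0\wedge\eta/df_0]=[d\eta/df_0]$ to $\eta=x_ix^a\,\iota_{\partial_i}dx$. This gives
\begin{equation}\label{eqn-periodic}
v_{a+d\epsilon_i}=\frac{a_i+1}{|a|+n}\,v_a .
\end{equation}

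As $t\to 0$, the function $t^{-1}f(t^{1/d}x)$ tends to $f_0$ uniformly on compact sets. This gives the usual identification of the Milnor fibrations of $f$ and $f_0$, so $H$ is also the space of multivalued flat sections for $f$. Let $\mathscr{G}$ be the set of convergent series
\[
\sum_{j\geq 0}w_j\,t^{(j+n)/d-1},\qquad w_j\in H_j .
\]
It is a free $\C\{t\}$-module of rank $\mu$, stable under $\partial_tt$. We call $w_j$ the \emph{component of level $j$}. The following expansion is classical.

\begin{lemma}\label{lem-expansion}
We have $H''\subseteq\mathscr{G}$. For $c\in\N^n$ there are nonzero numbers $\lambda_{c,\kappa}$ such that
\begin{equation}\label{eqn-expansion}
[x^c\,dx/df]=\sum_{\kappa\in\N^R}\lambda_{c,\kappa}\,v_{c+u(\kappa)}\,t^{(|c|+e(\kappa)+n)/d-1}.
\end{equation}
\end{lemma}

\begin{proof}
Let $T$ be a Leray tube around a cycle on $\{f_0=1\}$, and put $T_t=t^{1/d}T$. For small $t$ this is a Leray tube around the corresponding cycles on both $\{f_0=t\}$ and $\{f=t\}$. On $T_t$ the ratio $|f_0-t|/|t|$ is bounded away from zero, while $|g|=O(|t|^{1+1/d})$. So the series
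\[
\frac{1}{f-t}=\sum_{k\geq0}\frac{(-g)^k}{(f_0-t)^{k+1}}
=\sum_{k\geq 0}\frac{(-g)^k}{k!}\,\partial_t^k\frac{1}{f_0-t}
\]
converges uniformly there. Multiplying by $x^c\,dx$ and integrating over $T_t$ yields
\[
[x^c\,dx/df]=\sum_{k\geq 0}\frac{(-1)^k}{k!}\,\partial_t^k\,[x^cg^k\,dx/df_0].
\]
Expand $g^k$. The term indexed by $\kappa$, where $|\kappa|=k$, is
\[
\frac{(-1)^k}{\prod_r\kappa_r!}\;v_{c+u(\kappa)}\;\partial_t^k\,t^{\beta+k},
\qquad \beta=\frac{|c|+e(\kappa)+n}{d}-1>-1 .
\]
Since $(\beta+1)\cdots(\beta+k)\neq 0$, this proves \eqref{eqn-expansion}. The sections $[x^c\,dx/df]$ generate $H''$ over $\C\{t\}$, so $H''\subseteq\mathscr{G}$.
\end{proof}

\subsection{Bounding the Degree}

For $j\geq 0$ define
\[
V_j=\{w\in H_j\mid w\,t^{(j+n)/d-1}\in\widetilde H\},
\]
and put $V_j=0$ for $j<0$. Multiplication by $t$ shows that $V_{j-d}\subseteq V_j$.

\begin{define}\label{def-separated}
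We call $\kappa\in\N^R$ \emph{separated} if $e(\kappa')\neq e(\kappa)$ for all $\kappa'\neq\kappa$ in $\N^R$. Note that $\kappa=0$ is always separated.
\end{define}

\begin{proposition}\label{prop-levels}
In the setting of Convention \ref{conv}:
\begin{enumerate}[label=(\alph*)]
\item $V_j$ is the space of level $j$ components of elements of $H''$;
\item $\displaystyle b_f(s)=(s+1)\prod_{j\,:\,V_j\neq V_{j-d}}\Big(s+\frac{j+n}{d}\Big)$;
\item if $\kappa$ is separated, then $v_{c+u(\kappa)}\in V_{|c|+e(\kappa)}$ for all $c\in\N^n$.
\end{enumerate}
\end{proposition}

\begin{proof}
The modules $H''\subseteq\mathscr{G}$ have the same rank, so $t^L\mathscr{G}\subseteq H''\subseteq\widetilde H\subseteq\mathscr{G}$ for some $L$. On $\mathscr{G}/t^L\mathscr{G}$ the operator $\partial_tt$ is diagonalizable, acting on level $j$ by $(j+n)/d$. These eigenvalues are distinct. So the smallest stable subspace containing the image of $H''$ is spanned by the components of its elements. This proves (a), and shows that $\widetilde H$ consists of the series with $w_j\in V_j$ for all $j$.

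Consequently $\widetilde H/t\widetilde H=\bigoplus_jV_j/V_{j-d}$, and (b) follows from Theorem \ref{thm-malgrange}. If $\kappa$ is separated, exactly one term of \eqref{eqn-expansion} has level $|c|+e(\kappa)$. So (c) follows from (a).
\end{proof}

\begin{corollary}\label{cor-upper}
Let $K\in\N$. Suppose that for every $a\in B$ there are a $c\in\N^n$ and a separated $\kappa$ with
\[
c+u(\kappa)\in a+d\N^n\qquad\text{and}\qquad |c|+e(\kappa)\leq K .
\]
Then $b_f(s)$ divides $(s+1)\prod_{j=0}^{K}\big(s+\frac{j+n}{d}\big)$. In particular $\deg b_f\leq K+2$.
\end{corollary}

\begin{proof}
Let $j>K$, and let $a\in B$ satisfy $|a|\equiv j\pmod d$. Choose $c$ and $\kappa$ as in the hypothesis and set $j'=|c|+e(\kappa)$. By \eqref{eqn-periodic} and Proposition \ref{prop-levels}.(c), $v_a\in V_{j'}$. Now $j'\equiv j\pmod d$ and $j'<j$, so $v_a\in V_{j-d}$. Thus $V_{j-d}=H_j=V_j$ for all $j>K$. Apply Proposition \ref{prop-levels}.(b).
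\end{proof}

\section{Plane Curves}

In this section $n=2$ and the variables are $x,y$. We first test the membership $f^k\in J^{k+1}$ on a polar curve. In the range we need, only the lowest term of the deformation matters.

\begin{proposition}\label{prop-polar}
Let $e\geq 1$, let $\alpha+\beta=d+e$, and let
\[
f=x^d+y^d+x^{\alpha}y^{\beta}+(\text{terms of degree greater than }d+e).
\]
Suppose the integer $j$ satisfies
\begin{equation}\label{eqn-range}
e+1\leq j\leq\min\{\alpha,\ \beta,\ 2e+1\}\qquad\text{and}\qquad 2j\leq d+e-3 .
\end{equation}
Then $\rho(f)\geq d+j+1$.
\end{proposition}

\begin{proof}
Note that \eqref{eqn-range} implies $j\leq d-4$. Set $k=d+j-1$. By Corollary \ref{cor-lower} it is enough to show that $f^k\notin J^{k+1}$. Suppose otherwise.

We have $J=(f_x,f_y,h)$, where
\[
h=xf_x+yf_y-d\cdot f=e\,x^{\alpha}y^{\beta}+(\text{terms of higher degree}).
\]
So there are $A_i\in\OO$ with
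\begin{equation}\label{eqn-membership}
f^k\equiv\sum_{i=0}^{k+1}A_i\,f_y^{\,k+1-i}h^i\pmod{f_x-f_y}.
\end{equation}
The tangent cone of the curve $f_x=f_y$ is $x^{d-1}=y^{d-1}$. Hence for each $\zeta$ with $\zeta^{d-1}=1$ the curve has a smooth branch $x=\zeta\tau+O(\tau^2)$, $y=\tau$. Along it,
\[
f=(1+\zeta)\tau^d+\cdots,\qquad f_y=d\,\tau^{d-1}+\cdots,\qquad
\frac{h}{f_y}=\frac{e}{d}\,\zeta^{\alpha}\tau^{e+1}+\cdots .
\]
Restrict \eqref{eqn-membership} to the branch and divide by $f_y^{k+1}$. Since $kd-(k+1)(d-1)=j$ and $2(e+1)>j$, we get
\begin{equation}\label{eqn-branch}
d^{-k-1}(1+\zeta)^k\,\tau^j\equiv A_0+A_1\frac{h}{f_y}\pmod{\tau^{j+1}} .
\end{equation}

Let $i=\min\{\ord A_0,\ \ord A_1+e+1,\ j\}$, where $\ord$ is the order of vanishing at the origin of $\C^2$. The coefficient of $\tau^i$ on the right of \eqref{eqn-branch} is
\[
Q_0(\zeta)+\zeta^{\alpha}Q_1(\zeta),\qquad \deg Q_0\leq i,\quad \deg Q_1\leq i-e-1 .
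\]
The polynomials $Q_0$ and $Q_1$ do not depend on the branch: up to nonzero constants, they are the parts of $A_0$ and $A_1$ of degrees $i$ and $i-e-1$, evaluated at $(\zeta,1)$.

\emph{Case 1: $i<j$.} Then $Q_0$ and $Q_1$ are not both zero. As $\deg Q_0<j\leq\alpha$, the polynomial $Q_0+\zeta^{\alpha}Q_1$ is nonzero. Its degree is at most $d-2$, because $j\leq d-4$ and
\[
\alpha+i-e-1\leq\alpha+\beta-e-2=d-2 .
\]
But by \eqref{eqn-branch} it vanishes at all $d-1$ values of $\zeta$, a contradiction.

\emph{Case 2: $i=j$.} Then \eqref{eqn-branch} writes $(1+\zeta)^k$, as a function on the group of $(d-1)^{\text{st}}$ roots of unity, as a combination of at most $(j+1)+(j-e)\leq d-2$ characters. But $k\geq d-2$, so by the binomial theorem all $d-1$ characters occur in $(1+\zeta)^k$ with positive coefficient. This contradicts the linear independence of characters.
\end{proof}

The terms of higher degree played no role in Proposition \ref{prop-polar}. We now use them to shorten $b_f(s)$.

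\begin{proof}[Proof of Theorem \ref{thm-curves}]
Let $f=x^9+y^9+x^5y^6+x^7y^5$. Proposition \ref{prop-polar} applies with $d=9$, $e=2$, $(\alpha,\beta)=(5,6)$ and $j=4$. It gives $\rho(f)\geq 14$.

In the notation of Convention \ref{conv} we have $u_1=(5,6)$, $u_2=(7,5)$, $e_1=2$ and $e_2=3$. Both unit vectors of $\N^R$ are separated. We check the hypothesis of Corollary \ref{cor-upper} with $K=11$. If $a\in B$ and $|a|\leq 11$, take $c=a$ and $\kappa=0$. The remaining elements of $B$ are
\[
(5,7),\ (6,6),\ (7,5),\ (6,7),\ (7,6),\ (7,7).
\]
Each has the form $c+u_r$, and then $|c|+e_r=|a|-9\leq 5$. So $\deg b_f\leq 13$.

Now let $p\geq 3$, $e=p^2$ and $d=3e+3$. Take $R=\{0,1,\dots,2p\}$ with
\[
u_0=(2e,\ 2e+3),\qquad u_r=(e+rp,\ d+r-rp)\quad(1\leq r\leq 2p).
\]
All entries are positive, and $e_r=e+r$. Proposition \ref{prop-polar} applies with $j=2e$ and gives $\rho(f)\geq 5p^2+4$.

The $e_r$ are distinct and lie in $[e,2e)$, so every unit vector of $\N^R$ is separated. Set $K=d+e+3p-1$. Elements of $B$ with $|a|\leq K$ are again handled by $\kappa=0$. Suppose $a=(a_1,a_2)\in B$ and $|a|>K$. Then $e+3p+2\leq a_1\leq 3e+1$, so $r=\lfloor (a_1-e)/p\rfloor$ lies between $1$ and $2p$. We have $e+rp\leq a_1<e+rp+p$, and therefore
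\[
a_2>(d+e+3p)-(e+rp+p)=d+2p-rp\geq d+r-rp .
\]
Thus $a=c+u_r$ with $c\in\N^2$, and $|c|+e_r=|a|-d\leq K$. Corollary \ref{cor-upper} gives $\deg b_f\leq K+2=4p^2+3p+4$.
\end{proof}

\section{Isolated Singularities in Higher Dimension}

When $n\geq 3$ we hide the whole deformation from the Jacobian ideal along a hyperplane, by making it divisible by $x_n^2$. To keep $\deg b_f$ close to $d$ we must now shift roots several times, so we need products of the added monomials to be separated too.

\begin{define}\label{def-family}
Fix $n\geq 3$ and $D\geq 1$. List the vectors $w\in\N^n$ with $|w|=D$ as $w_1,\dots,w_M$. Put
\[
E=(n+1)^M,\qquad C=(n+1)E,\qquad e_r=E+(n+1)^{r-1}\quad(1\leq r\leq M).
\]
For an integer $q\geq C$ let $d=Dq$ and $u_r=q\,w_r+e_r\epsilon_n$. Then $|u_r|=d+e_r$, and we define
\[
f_{D,q}=x_1^d+\dots+x_n^d+\sum_{r=1}^{M}x^{u_r}.
\]
Note that $C$ does not depend on $q$.
\end{define}

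\begin{lemma}\label{lem-digits}
If $\kappa\in\N^M$ and $|\kappa|\leq n$, then $\kappa$ is separated and $e(\kappa)<C$.
\end{lemma}

\begin{proof}
We have $e(\kappa)=|\kappa|(n+1)^M+\sum_r\kappa_r(n+1)^{r-1}$. When $|\kappa|\leq n$ this is the expansion of $e(\kappa)$ in base $n+1$. So $e(\kappa)<C$, and $e$ is injective on such vectors. When $|\kappa'|\geq n+1$ we have $e(\kappa')\geq(n+1)E=C$.
\end{proof}

\begin{proposition}\label{prop-family}
For $f=f_{D,q}$ we have
\[
\deg b_f\leq d+nq+C+2\qquad\text{and}\qquad\rho(f)\geq(n-1)(d-2)+2 .
\]
\end{proposition}

\begin{proof}
For the first bound we apply Corollary \ref{cor-upper} with $K=d+nq+C$. Let $a\in B$ and put $a'=a+d\epsilon_n$. Since $d\geq C$, the vector $a'-C\epsilon_n$ lies in $\N^n$. Let $w\in\N^n$ be obtained from it by dividing each entry by $q$ and rounding down. Then
\[
qw+C\epsilon_n\leq a'\qquad\text{and}\qquad |a'|\leq q|w|+nq+C .
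\]
As $q|w|\leq|a'|<(n+1)d$, the integer $k=\lfloor|w|/D\rfloor$ is at most $n$.

Since $|w|\geq kD$, we can choose $\kappa\in\N^M$ with $|\kappa|=k$ and $\sum_r\kappa_rw_r\leq w$. By Lemma \ref{lem-digits}, $\kappa$ is separated and $u(\kappa)\leq qw+C\epsilon_n\leq a'$. So $c=a'-u(\kappa)$ lies in $\N^n$, we have $c+u(\kappa)\in a+d\N^n$, and
\[
|c|+e(\kappa)=|a'|-kd\leq q(|w|-kD)+nq+C\leq d+nq+C .
\]
This proves the first bound.

For the second, set $x_n=0$. Every $x^{u_r}$ is divisible by $x_n^2$, as is $x_n^d$. So $f$ and $J$ restrict to
\[
\bar f=x_1^d+\dots+x_{n-1}^d\qquad\text{and}\qquad\bar J=(x_1^{d-1},\dots,x_{n-1}^{d-1}).
\]
Let $l=(n-1)(d-2)$. The monomial $(x_1\cdots x_{n-1})^{d(d-2)}$ occurs in $\bar f^{\,l}$ with nonzero coefficient. It is not in the monomial ideal $\bar J^{\,l+1}$, because $\lfloor d(d-2)/(d-1)\rfloor=d-2$. Hence $f^l\notin J^{l+1}$, and Corollary \ref{cor-lower} applies.
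\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-isolated}]
By Proposition \ref{prop-family},
\[
\liminf_{q\to\infty}\frac{\rho(f_{D,q})}{\deg b_{f_{D,q}}}\geq\frac{(n-1)D}{D+n}.
\]
Choose $D$ large, and then $q$ large.
\end{proof}

\section{Unbounded Order for a Fixed Polynomial}

We turn to $f_N=x^5+y^5+z^Nx^3y^3$. Away from $z=0$ the last term removes a root of the Bernstein--Sato polynomial of $x^5+y^5$. We show that the root is absent at the origin as well, although there an operator must differentiate $N$ times in $z$ to detect that term. Throughout, $b(s)$ denotes the right-hand side of \eqref{eqn-fixed-b}.

\subsection{The Polynomial}

The first lemma is classical; we read it off from Section 3.

\begin{lemma}\label{lem-quintic}
The Bernstein--Sato polynomial of $x^5+y^5+x^3y^3$ is $b(s)$. That of $x^5+y^5$ is $(s+8/5)\,b(s)$.
\end{lemma}

\begin{proof}
Use Proposition \ref{prop-levels} with $n=2$ and $d=5$. In both cases $V_j\neq 0=V_{j-5}$ for $0\leq j\leq 4$, and $v_{(2,3)}$ lies in $V_5$ but not in $V_0=\C v_{(0,0)}$. So $b(s)$ divides both polynomials.

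The only $a\in B$ with $|a|>5$ is $(3,3)$. For $x^5+y^5+x^3y^3$ it equals $u_1$, with $e_1=1$, so Corollary \ref{cor-upper} applies with $K=5$. For $x^5+y^5$ it applies with $K=6$, and $v_{(3,3)}$ lies in $V_6$ but not in $V_1=\C v_{(1,0)}+\C v_{(0,1)}$.
\end{proof}

To pass to the origin we use a theorem of Kashiwara \cite[Theorem 5.3]{Kashiwara}. For a holomorphic function $f$ on a manifold $X$, it says that $\D_X[s]f^s$ is a coherent $\D_X$-module, whose characteristic variety is the closure $W_f$ of
\[
\{(p,\lambda\,df(p))\mid f(p)\neq 0,\ \lambda\in\C\}\subseteq T^{*}X .
\]

\begin{proposition}\label{prop-constant}
For all $N\geq 1$ we have $b_{f_N}(s)=b(s)$.
\end{proposition}

\begin{proof}
Write $f=f_N$ and let $X$ be a small ball around $0\in\C^3$. There are constants $c_1,c_2>0$ such that, on $X$,
\begin{equation}\label{eqn-estimate}
|f_x|+|f_y|\geq c_1\|(x,y)\|^4\qquad\text{and}\qquad|f_z|\leq c_2\|(x,y)\|^6 .
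\end{equation}
In particular $f$ has no critical points off the $z$-axis. Near a point of the axis with $z\neq 0$, the functions $x'=z^Nx$, $y'=z^Ny$ and $z$ are coordinates, and
\[
f=z^{-5N}\big(x'^5+y'^5+x'^3y'^3\big).
\]
The local Bernstein--Sato polynomial is unchanged by units and by unused variables. By Lemma \ref{lem-quintic} it equals $b(s)$ at such points. Since these points accumulate at the origin, $b(s)$ divides $b_f(s)$.

Let $\mathscr{M}=\D_X[s]f^s/\D_X[s]f^{s+1}$. We have just seen that the coherent $\D_X$-module $b(s)\mathscr{M}$ vanishes away from the origin. If it were nonzero, its characteristic variety would be the whole fibre $T_0^{*}X$. It is a subquotient of $\D_X[s]f^s$, so this would force $T_0^{*}X\subseteq W_f$. But \eqref{eqn-estimate} shows that every covector of $W_f$ over the origin has zero $dz$-component. So $b(s)\mathscr{M}=0$, and $b_f(s)$ divides $b(s)$.
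\end{proof}

\subsection{The Operator}

\begin{lemma}\label{lem-restrict}
Let $z$ be one of the coordinates, and let $f=\bar f+z^Nh$ with $h\in\OO$ and with $\bar f\neq 0$ independent of $z$. Suppose $\beta(s)f^s=P(s)f^{s+1}$, where $\beta(s)\in\C[s]$ and $P(s)$ has order less than $N$. Then $b_{\bar f}(s)$ divides $\beta(s)$.
\end{lemma}

\begin{proof}
Write $P(s)=\sum_{i<N}P_i(s)\,\partial_z^i$, where the $P_i(s)$ do not involve $\partial_z$. The derivatives $\partial_z^if$ with $1\leq i<N$ are divisible by $z$. By the chain rule, $\partial_z^if^{s+1}\in z\,\OO[f^{-1},s]f^s$ for these $i$. The $P_i(s)$ commute with $z$. So setting $z=0$ leaves
\[
\beta(s)\bar f^{\,s}=P_0(s)|_{z=0}\;\bar f^{\,s+1}. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-fixed}]
Formula \eqref{eqn-fixed-b} is Proposition \ref{prop-constant}. If $f_N$ had a Bernstein operator of order less than $N$, then $(s+8/5)\,b(s)$ would divide $b(s)$, by Lemmas \ref{lem-restrict} and \ref{lem-quintic}.
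\end{proof}

The degree of $f_N$ grows with $N$. Repeated squaring trades this degree for extra variables.

\begin{corollary}\label{cor-exponential}
For $k\geq 1$ consider the polynomial of degree seven in $2k+3$ variables
\[
F_k=x^5+y^5+z_kx^3y^3+\sum_{i=1}^{k}w_i\,(z_i-z_{i-1}^2).
\]
Then $b_{F_k}(s)=(s+1)\prod_{i=2}^{7}(s+k+i/5)$, and every Bernstein operator of $F_k$ has order at least $2^k$.
\end{corollary}

\begin{proof}
Put $z=z_0$, $N=2^k$ and $t_i=z_i-z_{i-1}^2$. Then $z_k=z^N+\sum_it_ic_i$ for some polynomials $c_i$ in $z,t_1,\dots,t_k$. With $w_i'=w_i+c_ix^3y^3$, the functions $x,y,z,t_i,w_i'$ are coordinates, and
\[
F_k=f_N+Q,\qquad Q=\sum_{i=1}^{k}t_iw_i' .
\]
By M. Saito's Thom--Sebastiani theorem \cite[Theorem 0.8]{SaitoMicrolocal}, adding a nondegenerate quadratic form in $2k$ new variables replaces the reduced polynomial $\tilde b_f(s)=b_f(s)/(s+1)$ by $\tilde b_f(s+k)$. With Proposition \ref{prop-constant} this gives the formula for $b_{F_k}(s)$. With Lemma \ref{lem-quintic} it shows that $-k-8/5$ is a root of the Bernstein--Sato polynomial of $x^5+y^5+Q$. This number is not a root of $b_{F_k}(s)$, so Lemma \ref{lem-restrict} excludes Bernstein operators of order less than $N$.
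\end{proof}

\begin{remark}\emph{(What is not proved)}
\begin{enumerate}[label=(\alph*)]
\item Theorems \ref{thm-curves} and \ref{thm-isolated} bound the degree of a regular equation. When $\rho(f)>\deg b_f$, every Bernstein operator has total order greater than $\deg b_f$. For these isolated singularities we do not determine by how much.
\item We do not decide whether $b_f(s)$ is regular for all hyperplane arrangements, or for all locally quasi-homogeneous divisors.
\end{enumerate}
\end{remark}

\end{document}
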